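\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{mainproposition}[maintheorem]{Proposition}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\slope}{slope}
\DeclareMathOperator{\cost}{cost}

\title{Lipschitz dimension of doubling subsets of Hilbert space}
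\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the non-injective form of the Lang--Plaut problem: can every doubling subset of Hilbert space be ``folded'' into a Euclidean space by a Lipschitz light mapping? We show that it cannot. There is a compact, Ahlfors $2$-regular, uniformly rectifiable subset of $\ell_2$ on which every Lipschitz mapping into a Euclidean space or a Carnot group almost collapses a line segment. This set has infinite Lipschitz dimension in the sense of Cheeger and Kleiner. We also show that two is the lowest dimension in which this can happen: every doubling subset of a uniformly convex Banach space with Nagata dimension one has Lipschitz dimension one, and therefore embeds in $L_1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns mappings that fold a metric space into a Euclidean space while keeping the diameter of each connected set roughly unchanged. We construct a two-dimensional doubling subset of Hilbert space that admits no such mapping, and we prove that every one-dimensional doubling subset can be folded into the line. The first result strengthens the recent negative solution \cite{OAI} of the Lang--Plaut problem.

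We first recall the relevant notions and what is known about them.

\subsection{Background}

A metric space is \emph{doubling} if each ball can be covered by a bounded number of balls of half the radius. This is necessary for a bi-Lipschitz embedding into some $\RR^D$. By Assouad's theorem \cite{As}, it becomes sufficient once the metric $d$ is replaced by a ``snowflake'' $d^\alpha$, where $0<\alpha<1$. The classical examples showing that the snowflake is needed, namely the Heisenberg group and the spaces of Laakso \cite{La}, do not embed even in Hilbert space. Lang and Plaut \cite{LP} therefore asked whether every doubling subset of Hilbert space embeds in a Euclidean space. This was answered in 2026.

\begin{theorem}[OpenAI \cite{OAI}]\label{thm:OAI}
There is a compact doubling subset of $\ell_2$ with no bi-Lipschitz embedding into any $\RR^D$.
\end{theorem}

One may ask for much less than an embedding. An \emph{$r$-path} in a metric space is a finite sequence of points with consecutive distances at most $r$. The \emph{$r$-components} of a set are the classes of points that can be joined by $r$-paths inside it.

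\begin{definition}[Cheeger--Kleiner \cite{CK}, in the form used in \cite{Da21}]
A Lipschitz mapping $f\colon X\to Y$ is \textbf{Lipschitz light} if there is a constant $C$ such that, whenever $r>0$ and $W\subseteq Y$ has diameter at most $r$, the $r$-components of $f^{-1}(W)$ have diameter at most $Cr$.

The \textbf{Lipschitz dimension} $\dim_L X$ is the least $D$ for which there is a Lipschitz light mapping $X\to\RR^D$. If there is no such $D$, then $\dim_L X=\infty$.
\end{definition}

Bi-Lipschitz embeddings are Lipschitz light, and so are the regular mappings of David and Semmes \cite{DS}. Lipschitz light mappings are far more plentiful than embeddings. For example, the Laakso spaces have Lipschitz dimension one \cite{CK}, and the slit carpet has a regular mapping into the plane although it embeds in no uniformly convex Banach space \cite{DE}. Still, these mappings retain a good deal of information.

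\begin{theorem}[Theorem 1.7 of \cite{CK}]\label{thm:CK}
Every metric space of Lipschitz dimension at most one has a bi-Lipschitz embedding into an $L_1$ space.
\end{theorem}

For Lipschitz light mappings, the role of the doubling condition is taken by the Nagata dimension $\dim_N$, which we recall in subsection \ref{subsec:dim}. It is finite for every doubling space. G.~C.~David \cite{Da21} showed that $\dim_N X\leq\dim_L X$ for all $X$, and that the two vanish together. He later proved the following counterpart of Assouad's theorem.

\begin{theorem}[G.~C.~David \cite{Da23}]\label{thm:David}
If $(X,d)$ is a metric space and $0<\alpha<1$, then $\dim_L(X,d^\alpha)=\dim_N(X,d)$.
\end{theorem}

Again the snowflake cannot be removed in general, because non-abelian Carnot groups have infinite Lipschitz dimension \cite{Da21}. And again these examples do not embed in Hilbert space.

\subsection{New results}

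The question that stands to Theorem \ref{thm:David} as the Lang--Plaut problem stands to Assouad's theorem is thus the following.

\begin{question}\label{q:main}
Does every doubling subset of Hilbert space have finite Lipschitz dimension? If not, for which values of the Nagata dimension is this true?
\end{question}

We have not seen Question \ref{q:main} stated in print, and to our knowledge it has not been answered. Theorem \ref{thm:OAI} does not answer it, since a space that cannot be embedded may well have Lipschitz dimension one or two. Our main result is a negative answer to the first part.

\begin{maintheorem}\label{thm:main}
There are a compact, connected set $K\subseteq\ell_2$ and a constant $C$ with the following properties.
\begin{enumerate}[(i)]
\item If $x\in K$ and $0<r\leq\diam K$, then $\HH^2(K\cap B(x,r))\leq Cr^2$, and $K\cap B(x,r)$ contains a flat square of side $r/C$.
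\item For every $D$ and every Lipschitz mapping $f\colon K\to\RR^D$,
\begin{equation}\label{eq:collapse}
\inf\left\{\frac{\diam f(\sigma)}{\diam\sigma}:\sigma\subseteq K\text{ is a line segment}\right\}=0.
\end{equation}
\end{enumerate}
In particular, $K$ is doubling, $\dim_N K=2$, and $\dim_L K=\infty$.
\end{maintheorem}

Property (i) says that $K$ is Ahlfors $2$-regular, and uniformly rectifiable in a very strong sense. Property (ii) excludes regular mappings as well as embeddings, so Theorem \ref{thm:main} contains Theorem \ref{thm:OAI}. Our proof does not rely on that theorem.

The second part of Question \ref{q:main} is settled by the next result, which shows that in dimension one no snowflake is needed.

\begin{maintheorem}\label{thm:one}
Let $X$ be a doubling subset of a uniformly convex Banach space. If $\dim_N X\leq1$, then $\dim_L X\leq 1$. Consequently, $X$ has a bi-Lipschitz embedding into an $L_1$ space.
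\end{maintheorem}

Lipschitz dimension one was previously established for particular classes of spaces. These include trees and the Sierpi\'nski carpets and gasket \cite{Da21}, bounded turning circles \cite{Fr}, and quasiconformal trees \cite{FG}. Theorem \ref{thm:one} needs no self-similarity and no assumption on the topological type.

We record two consequences. The first concerns targets which themselves have infinite Lipschitz dimension.

\begin{maincor}\label{cor:carnot}
Equation \eqref{eq:collapse} holds for every Lipschitz mapping of $K$ into a Carnot group. Thus $K$ has no Lipschitz light mapping, and no bi-Lipschitz embedding, into any Carnot group.
\end{maincor}

\begin{maincor}\label{cor:pairs}
As $X$ ranges over the non-empty doubling subsets of $\ell_2$, the pair $(\dim_N X,\dim_L X)$ takes exactly the values $(0,0)$, $(1,1)$, and $(k,m)$ with $2\leq k<\infty$ and $k\leq m\leq\infty$.
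\end{maincor}

\subsection{The two main propositions in the proof of Theorem \ref{thm:main}}

Write $|\sigma|$ for the length of a segment $\sigma$. We work with the following class of mappings.

\begin{definition}
Let $E$ be a subset of a Hilbert space and let $0<\epsilon<1$. A mapping $f\colon E\to\RR^D$ is \textbf{$\epsilon$-firm} if it is $1$-Lipschitz and $\diam f(\sigma)\geq\epsilon|\sigma|$ for every segment $\sigma\subseteq E$.
\end{definition}

By Theorem \ref{thm:one}, a one-dimensional set cannot serve in Theorem \ref{thm:main}. However, the mapping in Theorem \ref{thm:one} is built with knowledge of the whole set. Our first step is to show that matters change if the set is revealed gradually, and the mapping must be defined on each part before the next is seen.

The one-dimensional sets we use are \emph{$M$-configurations} (Definition \ref{def:config}). These are certain finite unions of segments, with a distinguished segment called the base, whose length in each ball of radius $r$ is at most $Mr$. A \emph{tree of configurations} is a finite rooted tree with a configuration $F_\nu$ at each vertex $\nu$. All the $F_\nu$ have the same base, and $F_\nu\subseteq F_\mu$ whenever $\mu$ is a child of $\nu$. A family of mappings $g_\nu\colon F_\nu\to\RR^D$ is \emph{coherent} if $g_\mu$ extends $g_\nu$ for all such $\mu$ and $\nu$.

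\begin{mainproposition}\label{prop:tree}
For every $D\geq1$ and $\epsilon\in(0,1)$, there is a tree of $17$-configurations in $\RR^{D+1}$ that carries no coherent family of $\epsilon$-firm mappings into $\RR^D$.
\end{mainproposition}

The second step spends one more dimension to turn the tree into a single set. We lay out the configurations one after another along a new axis, with many repetitions. The result is a \emph{ribbon} (Definition \ref{def:ribbon}): a finite union of rectangles whose cross-sections are configurations.

\begin{mainproposition}\label{prop:ribbon}
For every $n\geq3$ and $\epsilon\in(0,1)$, there is an $18$-ribbon in $\RR^n$ that has no $\epsilon$-firm mapping into $\RR^{n-1}$.
\end{mainproposition}

The constants $17$ and $18$ are independent of both $\epsilon$ and the dimension. This is what allows us to combine all the ribbons into one doubling set.

\begin{remark}
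Both propositions are proven by repeating, at smaller and smaller scales, a pattern that forces a definite increase in the stretching of some segment. This scheme is due to Burago--Kleiner \cite{BK} and McMullen \cite{Mc}, and it appears in embedding problems in \cite{La,LP}. We also use the fact that, next to a maximally stretched line, a mapping has almost constant offset along parallel lines. We understand this device to be part of the argument of \cite{OAI} as well, and we do not claim it as new. What we add are the trees of configurations and the passage from trees to ribbons.
\end{remark}

\subsection{Additional questions}

The set $K$ branches at many locations and scales, and our argument depends on this.

\begin{question}
Does every Ahlfors $2$-regular, linearly locally contractible surface in $\ell_2$ have finite Lipschitz dimension?
\end{question}

The doubling condition enters Theorem \ref{thm:one} only through the compactness argument in Lemma \ref{lem:slack}.

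\begin{question}
Does every subset of $\ell_2$ with Nagata dimension one have Lipschitz dimension one?
\end{question}

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation and gives a finite form of Rademacher's theorem. Section \ref{sec:config} introduces configurations and ribbons. We prove Proposition \ref{prop:tree} in Section \ref{sec:tree} and Proposition \ref{prop:ribbon} in Section \ref{sec:ribbon}, and we deduce Theorem \ref{thm:main} in Section \ref{sec:main}. The proof of Theorem \ref{thm:one} is in Section \ref{sec:one}, which can be read directly after Section \ref{sec:prelim}. The two corollaries are proven in Section \ref{sec:cor}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

Balls $B(x,r)$ are closed. A subset $Z$ of a set $E$ is \emph{$\alpha$-dense} in $E$ if each point of $E$ is within distance $\alpha$ of a point of $Z$. The Hausdorff measures $\HH^1$ and $\HH^2$ are normalized to agree with length and area.

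A \emph{segment} is a compact line segment of positive length, and $\ell(\sigma)$ is the line containing the segment $\sigma$. If $f$ is defined at the endpoints $p,q$ of $\sigma$, we set
$$\slope(f,\sigma)=\frac{|f(p)-f(q)|}{|p-q|}.$$

\subsection{Nagata dimension}\label{subsec:dim}

A metric space $X$ has $\dim_N X\leq k$ if and only if there is a constant $c$ with the following property: for each $s>0$, the space $X$ is a union of $k+1$ sets whose $s$-components have diameter at most $cs$. See \cite[Proposition 2.5]{LS}.

The Nagata dimension is at least the topological dimension \cite{LS} and at most the Assouad dimension \cite{LR}. We only need to know two standard facts about the latter. An Ahlfors $k$-regular space is doubling and has Assouad dimension $k$, and the Assouad dimension of a union of two sets is the larger of their Assouad dimensions.

If $f$ is Lipschitz light with constant $C$ and $\sigma$ is a segment in its domain, then
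\begin{equation}\label{eq:lightsegment}
|\sigma|\leq C\diam f(\sigma).
\end{equation}
Indeed, for each $r>\diam f(\sigma)$, the segment lies in one $r$-component of $f^{-1}(f(\sigma))$.

\subsection{Firm mappings and differentiation}

The class of $\epsilon$-firm mappings is closed under restriction, addition of constants, and uniform limits. It is also closed under the rescaling $f\mapsto\lambda^{-1}f\circ S$, where $S$ is a similarity of ratio $\lambda$.

The next lemma is a weak form of quantitative differentiation that involves only finitely many points.

\begin{lemma}\label{lem:finite}
Let $k\geq1$ and $\epsilon\in(0,1)$. There are $\delta>0$ and a finite set $Z$ in the unit ball of $\RR^k$ with the following property.

Let $g$ map $Z$ into a Euclidean space. Suppose that
$$|g(x)-g(y)|\leq|x-y|+\delta\quad\text{for all }x,y\in Z,$$
and that $g(Z)$ lies within distance $\delta$ of an affine subspace of dimension $k-1$. Then there are distinct $x,y\in Z$ and a set $Z'\subseteq Z\cap[x,y]$ that is $\epsilon|x-y|$-dense in $[x,y]$ and satisfies $\diam g(Z')<\epsilon|x-y|$.
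\end{lemma}

\begin{proof}
Let $\tau_1,\tau_2,\dots$ list the segments in the unit ball with rational endpoints. Choose a finite $\epsilon|\tau_i|$-dense subset $Z_i$ of $\tau_i$ that contains its endpoints.

Suppose that for each $j$ the property fails for $Z=Z_1\cup\dots\cup Z_j$ and $\delta=1/j$. Project the offending mapping onto its affine subspace. This gives a mapping $g_j$ into $\RR^{k-1}$ with $|g_j(x)-g_j(y)|\leq|x-y|+1/j$ and
$$\diam g_j(Z_i)\geq\epsilon|\tau_i|-2/j\quad\text{for }i\leq j.$$
After adding constants, a subsequence converges pointwise on the dense set $\bigcup_iZ_i$. The limit extends to a $1$-Lipschitz mapping $g$ of the unit ball into $\RR^{k-1}$ with $\diam g(\tau_i)\geq\epsilon|\tau_i|$ for all $i$. By continuity, $g$ is $\epsilon$-firm.

By Rademacher's theorem, $g$ is differentiable at some interior point $x$. Its derivative there annihilates some unit vector $v$. Then $\diam g([x,x+tv])=o(t)$ as $t\to0$, which is a contradiction.
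\end{proof}

\begin{lemma}\label{lem:disc}
For each $\epsilon\in(0,1)$ there is a $\kappa\in(0,1)$ such that no $\epsilon$-firm mapping sends a flat disc of radius $r$ into the closed $\kappa r$-neighborhood of a line.
\end{lemma}

\begin{proof}
Rescale so that $r=1$. Apply Lemma \ref{lem:finite} with $k=2$ and with $\epsilon/3$ in place of $\epsilon$, and take $\kappa<\min\{1,\delta\}$. For a $1$-Lipschitz mapping $f$ of the disc into the $\kappa$-neighborhood of a line, the resulting segment satisfies $\diam f([x,y])<\epsilon|x-y|$.
\end{proof}

\section{About configurations}\label{sec:config}

In this section we define the sets used in the construction. We then show that small copies of them can be attached to one another without the constants accumulating.

\begin{definition}\label{def:config}
An \textbf{$M$-configuration} in a Hilbert space is a connected set $F$, given as the union of a finite list of segments, one of which is designated as the \textbf{base} $\rho$. We require the following.
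\begin{enumerate}[(i)]
\item $\HH^1\big((F\cup\ell(\rho))\cap B(x,r)\big)\leq Mr$ for every ball $B(x,r)$.
\item Each listed segment $\sigma\neq\rho$ has $|\sigma|\leq|\rho|$. Moreover, $\dist(\sigma,\sigma')\leq|\sigma|$ for some listed segment $\sigma'$ such that either $\sigma'=\rho$ or $|\sigma'|\geq2|\sigma|$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:bigsegment}
Let $F$ be a configuration with base $\rho$, and let $x\in F$. Then $\dist(x,\rho)\leq4|\rho|$. If $0<r\leq|\rho|$, then $B(x,r)$ contains a piece of length $r/8$ of some listed segment.
\end{lemma}

\begin{proof}
Start from a listed segment $\sigma_0\ni x$ and apply (ii) repeatedly. We obtain listed segments $\sigma_0,\dots,\sigma_m=\rho$ with $\dist(\sigma_{i-1},\sigma_i)\leq|\sigma_{i-1}|$, whose lengths at least double at each step except possibly the last. For $1\leq i\leq m$,
$$\dist(x,\sigma_i)\leq2\big(|\sigma_0|+\dots+|\sigma_{i-1}|\big)\leq4|\sigma_{i-1}|.$$
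The case $i=m$ gives the first statement. For the second, take the least $i\geq0$ with $|\sigma_i|\geq r/8$. Then $\dist(x,\sigma_i)\leq r/2$, and the statement follows.
\end{proof}

Call a point $x\in F$ \emph{plain} if it is an interior point of a listed segment $\sigma$, and $F\cup\ell(\rho)$ coincides with $\sigma$ in a neighborhood of $x$. A point of $F$ is certainly plain if it is not an endpoint of a listed segment and lies on only one of the lines spanned by listed segments. So all but finitely many points of $F$ are plain.

\begin{lemma}\label{lem:graft}
Let $F$ be an $M$-configuration with base $\rho$, let $S$ be a compact set of plain points of $F$, and let $\Delta>0$. There is a $\lambda_0>0$ with the following property.

Let $x_1,\dots,x_m\in S$ have mutual distances at least $\Delta$. For each $i$, let $F_i$ be an $(M+1)$-configuration whose base $\rho_i$ satisfies $x_i\in\rho_i\subseteq F$ and $|\rho_i|\leq\lambda_0$. Then $F\cup F_1\cup\dots\cup F_m$ is an $(M+1)$-configuration with base $\rho$.
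\end{lemma}

\begin{proof}
Since $S$ is compact, $m$ is bounded by a number $m_0$ depending only on $S$ and $\Delta$. Compactness also gives $d\in(0,\Delta/10)$ such that, for each $x\in S$, the set $(F\cup\ell(\rho))\cap B(x,3d)$ is a diameter of this ball and lies in one listed segment. Choose $\lambda_0$ with $5m_0(M+1)\lambda_0\leq d$. By Lemma \ref{lem:bigsegment}, $F_i\subseteq B(x_i,5\lambda_0)\subseteq B(x_i,d)$. Hence $\sum_i\HH^1(F_i)\leq d$.

We check (i) for a ball $B$ of radius $r$. If $r\geq d$, the length to be estimated is at most $Mr+d\leq(M+1)r$. If $B$ meets no $F_i$, it is at most $Mr$. In the remaining case, $B\subseteq B(x_i,3d)$ for some $i$. Then the set to be measured lies in $(F_i\cup\ell(\rho_i))\cap B$, and so has length at most $(M+1)r$.

For (ii), note that $\rho_i$ lies in a listed segment of $F$ of length at least $6d$. This is more than twice the length of any segment of $F_i$. It can therefore serve as $\sigma'$ for $\rho_i$, and for each segment of $F_i$ that previously used $\rho_i$. Finally, the union is clearly connected.
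\end{proof}

\begin{definition}\label{def:ribbon}
Let $I\subseteq\RR$ be a compact interval and $\rho\subseteq\RR^{n-1}$ a segment. An \textbf{$M$-ribbon} over $I$ with base $\rho$ is a subset of $\RR\times\RR^{n-1}$, given as the union of a finite list of rectangles $J\times\sigma$. Here $J\subseteq I$ is a compact interval and $\sigma$ is a segment with $|\sigma|\leq|J|$. We require that, for all but finitely many $t\in I$, the segments $\sigma$ of those rectangles with $t\in J$ form an $M$-configuration with base $\rho$. We call this configuration the \emph{cross-section} at $t$.
\end{definition}

A ribbon is compact and connected, and it contains $I\times\rho$.

\section{Trees of configurations}\label{sec:tree}

Here we prove Proposition \ref{prop:tree}. Fix $D\geq1$ and $\epsilon\in(0,1)$.

\subsection{A comb that forces extra stretching}

We first build one configuration on which every firm mapping stretches some pair of points more than it stretches the base. The segment joining that pair need not lie in the configuration.

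\begin{lemma}\label{lem:comb}
There are a $16$-configuration $T\subseteq\RR^{D+1}$ with base $\rho$, a finite family of segments with endpoints in $T$, called \emph{links}, and a number $\eta\in(0,1)$, such that:
\begin{enumerate}[(i)]
\item for each link $\tau$, the set $T\cup\tau$ is a $16$-configuration with base $\rho$;
\item for each $\epsilon$-firm $f\colon T\to\RR^D$, some link $\tau$ has
$$\slope(f,\tau)\geq\slope(f,\rho)+\eta.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Z$ and $\delta$ from Lemma \ref{lem:finite}, with $k=D$ and with $\epsilon/4$ in place of $\epsilon$. List the two-point subsets of $Z$ as $\{x_i,y_i\}$, for $1\leq i\leq m$. Choose $\delta'>0$ with $\delta'\leq\delta/2$ and $\delta'\leq\epsilon|x_i-y_i|/8$ for all $i$. Then choose $R\geq2m$ so that
$$3/R\leq\delta\quad\text{and}\quad14m/R\leq(\delta')^2,$$
and set $\eta=R^{-2}$.

Write $\RR^{D+1}=\RR\times\RR^D$. Let $p=(-R,0)$, $q=(R,0)$, and $\rho=[p,q]$. The set $T$ consists of $\rho$ and two ``teeth'' of length $2$ in each hyperplane $\{i\}\times\RR^D$, for $1\leq i\leq m$. One tooth contains $\{i\}\times[x_i,y_i]$, and the other contains $(i,0)$ and $(i,x_i)$.

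Call $(i,z)$ a \emph{marked point} if $z\in Z\cap[x_i,y_i]$. The links are the segments joining $p$ or $q$ to a marked point, and the segments joining two distinct marked points $(i,z)$ and $(j,z)$ with the same $z$.

Each tooth and each link has length between $1$ and $2R$, and has distance at most $1$ from $\rho$. A ball of radius $r$ meets at most $2r+1$ of the hyperplanes. It therefore meets the teeth in a set of length at most $(2r+1)\min\{4,4r\}\leq12r$. The line $\ell(\rho)$ and one link contribute at most $4r$ more. Thus $T$ and each $T\cup\tau$ are $16$-configurations.

Now let $f$ be $\epsilon$-firm and put $\Lambda=\slope(f,\rho)\leq1$. Suppose that every link has slope less than $\Lambda+\eta$. After adding a constant, $f(p)=-R\Lambda e$ and $f(q)=R\Lambda e$ for some unit vector $e$. For a marked point $w=(i,z)$, set
$$u(w)=f(w)-i\Lambda e.$$
We have $|w-p|\leq R+i+1/R\leq 2R$, and so
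$$e\cdot u(w)+\Lambda(R+i)=e\cdot(f(w)-f(p))\leq(\Lambda+\eta)(R+i+1/R).$$
Hence $e\cdot u(w)\leq1/R+2R\eta=3/R$. The link $[w,q]$ has length at most $R-i+1/R$, and in the same way it gives the opposite bound. Thus
\begin{equation}\label{eq:parallel}
|e\cdot u(w)|\leq3/R.
\end{equation}

Next let $w=(i,z)$ and $w'=(j,z)$ be marked, with $i<j$. The link between them gives
$$|(j-i)\Lambda e+u(w')-u(w)|\leq(\Lambda+\eta)(j-i).$$
Squaring and using \eqref{eq:parallel}, we find
\begin{equation}\label{eq:offset}
|u(w')-u(w)|^2\leq3\eta m^2+12m/R\leq14m/R\leq(\delta')^2.
\end{equation}

For each $z\in Z$, choose one marked point $(i,z)$ and let $g(z)=u(i,z)$. Since $f$ is $1$-Lipschitz, \eqref{eq:offset} gives $|g(x_i)-g(y_i)|\leq|x_i-y_i|+2\delta'$ for all $i$. By \eqref{eq:parallel}, $g(Z)$ lies within $\delta$ of the hyperplane $e^\perp$. So Lemma \ref{lem:finite} applies, and yields an index $i$ and a set $Z'\subseteq Z\cap[x_i,y_i]$. Using \eqref{eq:offset} once more,
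$$\diam f(\{i\}\times[x_i,y_i])\leq\diam g(Z')+2\delta'+\frac{\epsilon}{2}|x_i-y_i|<\epsilon|x_i-y_i|.$$
This contradicts the firmness of $f$.
\end{proof}

\subsection{Iteration}

We cannot add all the links to $T$ at once without losing control of the constant. In a tree, each link can be given its own branch.

\begin{proof}[Proof of Proposition \ref{prop:tree}]
Let $T$, $\rho$, and $\eta$ be as in Lemma \ref{lem:comb}. We construct trees $\TT_i$ of $17$-configurations with base $\rho$ such that every coherent family of $\epsilon$-firm mappings on $\TT_i$ has slope at most
$$\Lambda_i=1-i\eta/2$$
on $\rho$. We stop as soon as $\Lambda_i<0$, since then $\TT_i$ carries no such family.

Let $\TT_0$ have a single vertex, with configuration $\rho$. Suppose that $\TT_i$ is given and $\Lambda_i\geq0$.

For each link $\tau$, choose a compact set $S_\tau\subseteq\tau$ of plain points of $T\cup\tau$ with $\HH^1(\tau\setminus S_\tau)\leq\eta|\tau|/2$. Divide $\tau$ into equal pieces, shorter than the number $\lambda_0$ that Lemma \ref{lem:graft} gives for $T\cup\tau$, $S_\tau$, and $\Delta=1$. Call a piece \emph{good} if it meets $S_\tau$.

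The root of $\TT_{i+1}$ has configuration $T$. It has one child for each link $\tau$, with configuration $T\cup\tau$. For each good piece $\rho'$ of $\tau$, we attach below this child a copy of $\TT_i$. In this copy, each configuration $F$ is replaced by $T\cup\tau\cup S(F)$, where $S$ is a fixed similarity taking $\rho$ to $\rho'$. By Lemma \ref{lem:graft}, all of these are $17$-configurations with base $\rho$.

Consider a coherent family of $\epsilon$-firm mappings on $\TT_{i+1}$. Let $f$ be its mapping on $T$, and $f_\tau$ its mapping on $T\cup\tau$. The inductive hypothesis, rescaled, shows that $f_\tau$ has slope at most $\Lambda_i$ on each good piece of $\tau$. The other pieces have total length at most $\eta|\tau|/2$. Therefore
$$\slope(f,\tau)=\slope(f_\tau,\tau)\leq\Lambda_i+\eta/2$$
for every link $\tau$. Lemma \ref{lem:comb} now gives $\slope(f,\rho)\leq\Lambda_i-\eta/2=\Lambda_{i+1}$.
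\end{proof}

\section{From trees to ribbons}\label{sec:ribbon}

In this section we prove Proposition \ref{prop:ribbon}. Fix $n\geq3$ and $\epsilon\in(0,1)$, and let $\kappa$ be given by Lemma \ref{lem:disc}. Let $\{F_\nu\}$ be the tree in $\RR^{n-1}$ given by Proposition \ref{prop:tree} with $D=n-2$ and with $\kappa/2$ in place of $\epsilon$. Rescale it so that its base $\rho$ has length $1/10$.

\subsection{Almost coherent families}

The obstruction in Proposition \ref{prop:tree} survives small errors.

\begin{lemma}\label{lem:almost}
There is a $\delta>0$ with the following property. Let $g_\nu\colon F_\nu\to\RR^{n-2}$ be $1$-Lipschitz mappings such that $|g_\mu-g_\nu|\leq\delta$ on $F_\nu$ whenever $\mu$ is a child of $\nu$. Then there are a vertex $\nu$ and a segment $\sigma\subseteq F_\nu$ with
$$\diam g_\nu(\sigma)+\delta<\kappa|\sigma|/2.$$
\end{lemma}

\begin{proof}
Otherwise, take a counterexample for each $\delta=1/j$. Add one constant to all its mappings so that the mapping at the root vanishes at a fixed point. The tree is finite, so by the Arzel\`a--Ascoli theorem a subsequence converges uniformly at every vertex. The limit is a coherent family of $(\kappa/2)$-firm mappings, and no such family exists.
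\end{proof}

Fix this $\delta$. Choose a finite set $Y\subseteq\bigcup_\nu F_\nu$ that meets each listed segment of each $F_\nu$ in a $(\delta/3)$-dense subset. By avoiding finitely many points, we arrange that every point of $Y$ is plain in each $F_\nu$ that contains it. Translate so that $0\in Y\cap\rho$. By Lemma \ref{lem:bigsegment}, every $F_\nu$ now lies in $B(0,1/2)$.

\subsection{Laying out the tree}

We assign to each vertex $\nu$ two words $b(\nu)$ and $w(\nu)$, whose letters are vertices. We start from the leaves. If $\nu$ has children $\mu_1,\dots,\mu_k$, where $k\geq0$, let
$$b(\nu)=\nu\,w(\mu_1)\cdots w(\mu_k).$$
Let $w(\nu)$ consist of $R_\nu$ consecutive copies of $b(\nu)$, where
\begin{equation}\label{eq:Rnu}
R_\nu\geq36\,\delta^{-2}\,(\#Y)\,|b(\nu)|
\end{equation}
and $|b(\nu)|$ is the number of letters in $b(\nu)$. Every letter of $w(\nu)$ is $\nu$ or a descendant of $\nu$.

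Let $\nu_1\nu_2\cdots\nu_P$ be the word $w$ of the root, and define
$$G=\bigcup_{j=1}^P\,[j-1,j]\times F_{\nu_j}\subseteq\RR^n.$$
This is a $17$-ribbon over $[0,P]$ with base $\rho$. A \emph{rail} of $G$ is a segment $[j-1,j]\times\{y\}$ with $y\in Y\cap F_{\nu_j}$. In particular, the axis $[0,P]\times\{0\}$ is a union of rails.

\begin{lemma}\label{lem:rails}
There is an $\eta>0$ with the following property. Let $f\colon G\to\RR^{n-1}$ be $\epsilon$-firm and let $\Lambda\in[0,1]$. If
$$|f(t,y)-f(t',y)|\leq\Lambda|t-t'|+\eta$$
whenever $(t,y)$ and $(t',y)$ lie on the same rail, then
$$|f(P,0)-f(0,0)|\leq(\Lambda-\eta)P.$$
\end{lemma}

\begin{proof}
Suppose not. Take counterexamples with $\eta\to0$ and $f(0,0)=0$, and pass to a limit. We obtain $\Lambda\in[0,1]$ and an $\epsilon$-firm mapping $f$ that is $\Lambda$-Lipschitz on each rail, with $f(0,0)=0$ and $|f(P,0)|\geq\Lambda P$. Equality in the triangle inequality then forces
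$$f(t,0)=t\Lambda e\quad\text{for }0\leq t\leq P,$$
for some unit vector $e$. Set $u(t,x)=f(t,x)-f(t,0)$. Then $|u|\leq1$, and $u$ is $1$-Lipschitz in $x$.

Identify the $j$th letter of $\nu_1\cdots\nu_P$ with the interval $[j-1,j]$, so that each subword occupies an interval.

\begin{claim}\label{claim:block}
Let $J$ be the interval occupied by a copy of $w(\nu)$. Then one of its copies of $b(\nu)$ occupies an interval $I$ such that
\begin{equation}\label{eq:block}
|u(t,x)-u(t',x)|\leq\delta\quad\text{for all }t,t'\in I\text{ and }x\in F_\nu.
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:block}]
The configurations increase along the tree. So $J\times F_\nu\subseteq G$, and $J\times\{y\}$ is a union of rails for each $y\in Y\cap F_\nu$. For such a $y$ we have $|\Lambda e+\partial_tu(t,y)|\leq\Lambda$ for almost every $t\in J$. Squaring gives $|\partial_tu|^2\leq-2\Lambda e\cdot\partial_tu$. Since $|u|\leq1$, it follows that
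$$\int_J|\partial_tu(t,y)|^2\,dt\leq4,$$
however long $J$ may be. Hence one of the $R_\nu$ copies of $b(\nu)$ occupies an interval $I$ with
$$\sum_{y\in Y\cap F_\nu}\int_I|\partial_tu(t,y)|^2\,dt\leq\frac{4\,\#Y}{R_\nu}.$$
By the Cauchy--Schwarz inequality and \eqref{eq:Rnu}, each $u(\cdot,y)$ with $y\in Y\cap F_\nu$ varies by at most $\delta/3$ on $I$. As $Y\cap F_\nu$ is $(\delta/3)$-dense in $F_\nu$, this proves \eqref{eq:block}.
\end{proof}

Apply the claim at the root, with $J=[0,P]$. Once an interval $I_\nu$ has been chosen, it contains a copy of $w(\mu)$ for each child $\mu$ of $\nu$, and we apply the claim to that copy. This gives intervals $I_\nu$ for all vertices. They satisfy \eqref{eq:block}, and $I_\mu\subseteq I_\nu$ whenever $\mu$ is a child of $\nu$.

Let $t_\nu$ be the left endpoint of $I_\nu$. Let $\Pi$ be the orthogonal projection onto $e^\perp\cong\RR^{n-2}$, and define
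$$g_\nu(x)=\Pi u(t_\nu,x)\quad\text{for }x\in F_\nu.$$
By \eqref{eq:block}, these mappings satisfy the hypotheses of Lemma \ref{lem:almost}. Take $\nu$ and $\sigma$ from that lemma.

Since $|\sigma|\leq1\leq|I_\nu|$, the rectangle $I_\nu\times\sigma\subseteq G$ contains a disc of radius $|\sigma|/2$. We have $\Pi f=\Pi u$. On this rectangle, $\Pi f$ therefore stays within
$$\diam g_\nu(\sigma)+\delta<\kappa|\sigma|/2$$
of a fixed vector. So $f$ sends the disc into the $(\kappa|\sigma|/2)$-neighborhood of a line parallel to $e$. This contradicts Lemma \ref{lem:disc}.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{prop:ribbon}}

Let $\eta$ be as in Lemma \ref{lem:rails}. We construct $18$-ribbons $E_i$ over $[0,P]$ with base $\rho$ such that
\begin{equation}\label{eq:Ei}
|f(P,0)-f(0,0)|\leq(1-i\eta)P
\end{equation}
for every $\epsilon$-firm $f\colon E_i\to\RR^{n-1}$. Once $1-i\eta<0$, the ribbon $E_i$ has no such mapping, and the proposition is proven.

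Let $E_0=[0,P]\times\rho$. Suppose that $E_i$ is given and $1-i\eta\geq0$. Let $N\geq2/\eta$ be a large integer, and set $\lambda=1/(NP)$.

For each rail $[j-1,j]\times\{y\}$, choose an orthogonal transformation $O$ of $\RR^{n-1}$ such that $O\rho$ is parallel to $F_{\nu_j}$ at the plain point $y$. Divide $[j-1,j]$ into $N$ equal intervals. For each of these, with left endpoint $t_0$, take the image of $E_i$ under the similarity
$$(t,x)\mapsto(t_0+\lambda t,\;y+\lambda Ox).$$
Let $E_{i+1}$ be the union of $G$ and all these images.

For all but finitely many $t\in[j-1,j]$, the cross-section of $E_{i+1}$ consists of the $17$-configuration $F_{\nu_j}$ and one $18$-configuration for each $y\in Y\cap F_{\nu_j}$. The latter has base $y+\lambda O\rho$, which contains $y$ and lies in $F_{\nu_j}$ if $N$ is large. Apply Lemma \ref{lem:graft} with $S=Y\cap F_{\nu_j}$ and with $\Delta$ the least distance between points of $Y$. It shows that $E_{i+1}$ is an $18$-ribbon when $N$ is large enough.

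Let $f$ be $\epsilon$-firm on $E_{i+1}$. By \eqref{eq:Ei}, rescaled, $f$ has slope at most $1-i\eta$ on each of the $N$ pieces of each rail. Since $f$ is $1$-Lipschitz,
$$|f(t,y)-f(t',y)|\leq(1-i\eta)|t-t'|+2/N$$
on each rail. Lemma \ref{lem:rails}, with $\Lambda=1-i\eta$, now gives \eqref{eq:Ei} for $i+1$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to attach a sequence of ribbons to one square.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\ell_2=\RR\times H$, and fix a segment $\rho_0\subseteq H$ of length $1$ centered at $0$. For $k\geq1$, take the ribbon constructed in Section \ref{sec:ribbon} with $n=k+2$ and $\epsilon=2^{-k}$. Let $K^k\subseteq\RR\times H$ be a similar copy of it whose axis is $[2^{-k},2^{-k+1}]\times\{0\}$ and whose base is parallel to $\rho_0$. That base is then contained in $\rho_0$, and $K^k\subseteq B(0,2^{-k+2})$. Define
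$$K=([0,1]\times\rho_0)\cup\bigcup_{k\geq1}K^k.$$
This set is compact and connected. It lies within distance $1/2$ of $[0,1]\times\{0\}$, so its diameter is at most $2$.

Outside a countable set of $t\in[0,1]$, the cross-section of $K$ at $t$ is the union of $\rho_0$ and an $18$-configuration whose base lies in $\rho_0$. Directly from Definition \ref{def:config}, this union is an $18$-configuration with base $\rho_0$. By Fubini's theorem, $K$ has area at most $36r^2$ in each ball of radius $r$.

Let $z\in K$ and $0<r\leq2$. Choose $(t,x)\in K\cap B(z,r/2)$ with $t$ outside the countable set above. By Lemma \ref{lem:bigsegment}, there is a listed rectangle $J\times\sigma\subseteq K$ with $t\in J$ such that $\sigma\cap B(x,r/4)$ contains a segment $\sigma'$ of length $r/32$. Since $|J|\geq|\sigma|$, there is an interval $J'\subseteq J$ of length $r/32$ containing $t$. The square $J'\times\sigma'$ lies in $K\cap B(z,r)$. This proves (i). Hence $K$ is Ahlfors $2$-regular, and $\dim_NK=2$ by subsection \ref{subsec:dim}.

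Now let $f\colon K\to\RR^D$ be $L$-Lipschitz, with $L>0$. If $k+1\geq D$, then $f/L$ is not $2^{-k}$-firm on $K^k$. So some segment $\sigma\subseteq K^k$ has $\diam f(\sigma)<2^{-k}L|\sigma|$. This proves (ii). By \eqref{eq:lightsegment}, $\dim_LK=\infty$.
\end{proof}

\begin{remark}\label{rmk:finite}
If we keep $n\geq3$ fixed in this proof and take $H=\RR^{n-1}$, we obtain a set $K_n\subseteq\RR^n$ satisfying (i) with the same constant, and satisfying (ii) for $D\leq n-1$. The inclusion into $\RR^n$ is Lipschitz light, so $\dim_LK_n=n$.
\end{remark}

\section{Proof of Theorem \ref{thm:one}}\label{sec:one}

Throughout this section, $X$ is a non-empty doubling subset of a uniformly convex Banach space, with the induced metric $d$ and with $\dim_NX\leq1$. Thus there is a $c\geq1$ such that, for each $s>0$,
\begin{equation}\label{eq:colors}
X=P_s\cup Q_s,\quad\text{where every $s$-path in $P_s$ or in $Q_s$ has diameter at most $cs$.}
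\end{equation}
The \emph{data} are $c$, the doubling constant of $X$, and the modulus of convexity of the ambient space. They are unchanged when $X$ is rescaled.

Call $f\colon X\to\RR$ \emph{$r$-short} if $|f(x)-f(y)|\leq d(x,y)$ whenever $d(x,y)\leq r$.

We build a Lipschitz light function one scale at a time, adding small bumps across the paths on which the current function is almost constant. The difficulty is to do so without any increase in the Lipschitz constant at small scales. We first find places where there is room for such a change, and then find thin sets on which to make it.

The first step is close in spirit to the bounds on tangent fields by Nagata dimension in \cite{DES}. In the second, we flatten a function by ignoring the length that paths spend in a thin set. This is a familiar technique; see for example \cite{Ba,AGPP}.

\subsection{Slack points}

Let $f\colon X\to\RR$ and $\theta\in(0,1)$. Call a $\theta$-path from $y$ to $z$ \emph{taut} if $3\leq d(y,z)\leq4$ and
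$$d(y,w)+d(w,z)\leq|f(y)-f(z)|+\theta\quad\text{for every point $w$ of the path.}$$
Call $x\in X$ \emph{slack} if no taut $\theta$-path meets $B(x,\theta)$.

\begin{lemma}\label{lem:slack}
There is a $\theta\in(0,1)$, depending only on the data, with the following property. If $f$ is $20$-short, then every $\theta$-path $\Gamma$ with $\diam\Gamma\geq1$ and $\diam f(\Gamma)\leq\theta$ contains a slack point.
\end{lemma}

\begin{proof}
Suppose that there are counterexamples $X_k,f_k,\Gamma_k$ with the same data and with $\theta_k\to0$. By passing to subpaths and translating, we may assume that $\diam\Gamma_k\leq2$, $0\in\Gamma_k$, and $f_k(0)=0$. A taut path has diameter at most $5$. So the taut paths that come within $\theta_k$ of $\Gamma_k$ lie in $B(0,8)$, where $f_k$ is $1$-Lipschitz.

Take ultralimits along a non-principal ultrafilter. The ultraproduct of the ambient spaces is uniformly convex. By the doubling condition, the limit $X'$ of the sets $X_k\cap B(0,8)$ is compact, and a limit of $\theta_k$-paths in these sets is a continuum. Property \eqref{eq:colors} holds for $X'$ with constant $2c$, as one sees by taking limits of the sets $P_{2s}$ and $Q_{2s}$. We also obtain a $1$-Lipschitz function $f\colon X'\to\RR$ that vanishes on a continuum $\Gamma$ of diameter at least $1$.

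Each $x\in\Gamma$ lies on a limit of taut paths. This is a continuum containing points $y,z$ with $d(y,z)\geq3$, all of whose points $w$ satisfy
$$d(y,w)+d(w,z)\leq|f(y)-f(z)|\leq d(y,z).$$
By strict convexity and connectedness, it is the segment $[y,z]$, and $f$ is an isometry on it. So for each $x\in\Gamma$ there is a unit vector $v$ such that
\begin{equation}\label{eq:ray}
x+tv\in X'\quad\text{and}\quad|f(x+tv)|=t\quad\text{for }0\leq t\leq1.
\end{equation}

We next remove the dependence of $v$ on $x$. The pairs $(x,v)$ with $x\in\Gamma$ and $\|v\|=1$ that satisfy \eqref{eq:ray} form a compact set. Given $j\geq1$, cover the vectors $v$ that occur by finitely many closed balls of radius $1/j$. This gives a finite cover of $\Gamma$ by closed sets. One of them has non-empty interior in $\Gamma$, and so contains a continuum $\Gamma^j$ of diameter $d_j\in(0,1]$. Thus there is a vector $v_j$ such that each $x\in\Gamma^j$ satisfies \eqref{eq:ray} for some $v$ with $\|v-v_j\|\leq1/j$.

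Translate a point of $\Gamma^j$ to the origin, multiply both $X'$ and $|f|$ by $1/d_j$, and take a second ultralimit. We obtain a set $X''$ satisfying \eqref{eq:colors} with constant $4c$, a continuum $\Gamma''$ of diameter $1$, a single unit vector $v$, and a $1$-Lipschitz function $g$ on $X''$, such that
$$x+tv\in X''\quad\text{and}\quad g(x+tv)=t\quad\text{for all }x\in\Gamma''\text{ and }0\leq t\leq1.$$
The distance between $x+tv$ and $x'+t'v$ is therefore at least $|t-t'|$. It is also at least $d(x,x')-|t-t'|$, and hence at least $d(x,x')/2$.

Let $0<s<1/(8c)$. Choose an $(s/2)$-path $x_0,\dots,x_m$ in $\Gamma''$ with $d(x_0,x_m)=1$, and an $(s/2)$-path $0=t_0,\dots,t_l=1$ in $[0,1]$. Color each pair $(a,b)$ according to whether or not $x_a+t_bv$ belongs to $P_s$. By the Hex theorem \cite{Ga}, two opposite sides of this grid are joined by a chain of one color, in which each coordinate changes by at most one at each step. This gives an $s$-path in $P_s$ or in $Q_s$ of diameter at least $1/2>4cs$, which is a contradiction.
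\end{proof}

\subsection{Thin separating sets}

A \emph{step} of a path is a pair of consecutive points, and its length is their distance. A step is \emph{inside} a set $U$ if both its points belong to $U$. We write $\cost_U(\gamma)$ for the total length of the steps of the path $\gamma$ that are not inside $U$.

\begin{lemma}\label{lem:thin}
For each $\beta\in(0,1)$ there are a number $h\in(0,\beta)$, depending only on $\beta$ and $c$, and a set $A\subseteq X$, such that the following hold with $U=\{x\in X:\dist(x,A)<3h\}$.
\begin{enumerate}[(i)]
\item Every $h$-path of diameter at least $\beta$ meets $A$.
\item Every $h$-path $\gamma$ from $y$ to $z$ satisfies $d(y,z)\leq(1+\beta)\cost_U(\gamma)+\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $N\geq24c/\beta$. Put $s_j=\beta(100c)^{-j}$ and $h=s_{N+2}$. For $1\leq j\leq N+1$, let
$$V_j=\{x\in X:\dist(x,P_{s_j})<s_j/4\},\qquad W_j=V_1\cap\dots\cap V_j.$$
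Define
$$A=\{x\in X:\dist(x,P_{s_j})\leq s_j/8\text{ for }1\leq j\leq N+1\}.$$
Note that $U\subseteq W_{N+1}$.

An $h$-path of diameter greater than $cs_j$ cannot lie in $Q_{s_j}$, so it contains a point $x\in P_{s_j}$. It then has a subpath in $B(x,s_j/8)$ of diameter at least $s_j/8-h>cs_{j+1}$. Applying this for $j=1,\dots,N+1$ in turn proves (i).

For (ii), we begin with a crude estimate at a single scale.

\begin{claim}\label{claim:crude}
Every $h$-path $\alpha$ satisfies $\diam\alpha\leq12c\cost_{V_j}(\alpha)+3cs_j$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:crude}]
Each $(s_j/2)$-path in $V_j$ lies within $s_j/4$ of an $s_j$-path in $P_{s_j}$, and so has diameter at most $2cs_j$.

Cut $\alpha$ into consecutive pieces, sharing endpoints, so that $\cost_{V_j}$ is at most $s_j/2$ on every piece and at least $s_j/4$ on every piece but the last. The points of a piece that belong to $V_j$ form an $(s_j/2)$-path. If there are any such points, the rest of the piece is within $s_j/2$ of them. If there are none, the piece has diameter at most $s_j/2$. So every piece has diameter at most $3cs_j$. There are at most $4\cost_{V_j}(\alpha)/s_j+1$ pieces, and the claim follows.
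\end{proof}

Let $\gamma$ be an $h$-path from $y$ to $z$. For $1\leq j\leq N$, let $e_j$ be the total length of its steps that are inside $W_j$ but not inside $W_{j+1}$. These families of steps are disjoint, and none of their members is inside $U$. So we may fix $j$ with $e_j\leq\cost_U(\gamma)/N$.

By a \emph{run} we mean a maximal subpath of $\gamma$ in $W_j$ that contains a point of $U$. Every step inside $U$ belongs to a run. Hence
\begin{equation}\label{eq:runs}
d(y,z)\leq\cost_U(\gamma)+\sum_{\text{runs }\alpha}\diam\alpha,
\qquad
\sum_{\text{runs }\alpha}\cost_{V_{j+1}}(\alpha)\leq e_j.
\end{equation}

A run $\alpha\neq\gamma$ contains a point of $U$ and a point within $h$ of $X\setminus W_j$. It therefore has diameter at least $s_j/8-4h\geq6cs_{j+1}$. For such a run, Claim \ref{claim:crude} at scale $s_{j+1}$ gives $\diam\alpha\leq24c\cost_{V_{j+1}}(\alpha)$. If instead $\gamma$ is itself a run, we apply the claim to it directly. In both cases,
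$$\sum_{\text{runs }\alpha}\diam\alpha\leq24ce_j+3cs_{j+1}\leq\beta\cost_U(\gamma)+\beta.$$
Together with \eqref{eq:runs}, this proves (ii).
\end{proof}

\subsection{Improving a function at one scale}

\begin{lemma}\label{lem:step}
There is an $h\in(0,1)$, depending only on the data, with the following property. If $r>0$ and $f\colon X\to\RR$ is $20r$-short, then there is an $hr$-short function $f'$ with $|f'-f|\leq r$ such that
$$\diam f'(\Gamma)\geq hr\quad\text{for every $hr$-path $\Gamma$ with }\diam\Gamma\geq r.$$
\end{lemma}

\begin{proof}
Rescale so that $r=1$. Take $\theta$ from Lemma \ref{lem:slack} and set $\beta=\theta/100$. Then take $h$, $A$, and $U$ from Lemma \ref{lem:thin}.

Let $A'$ be the set of points of $A$ that are at distance at most $\theta/2$ from some slack point of $f$. Let
$$U'=\{x\in X:\dist(x,A')<3h\},$$
and write $\cost$ for $\cost_{U'}$. No taut $\theta$-path meets $U'$. Since $U'\subseteq U$, Lemma \ref{lem:thin}(ii) remains true with $\cost$ in place of $\cost_U$.

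\begin{claim}\label{claim:cost}
Every $h$-path $\gamma$ from $y$ to $z$ satisfies $|f(y)-f(z)|\leq\cost(\gamma)+5\beta$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:cost}]
Cut $\gamma$ into consecutive pieces, sharing endpoints, by ending a piece as soon as it reaches distance at least $3$ from its first point. This leaves a final piece, possibly trivial, whose endpoints are less than $3$ apart.

Let $\alpha$ be a piece, from $y'$ to $z'$. Then $|f(y')-f(z')|\leq d(y',z')\leq4$. Suppose that
\begin{equation}\label{eq:badpiece}
\cost(\alpha)<|f(y')-f(z')|.
\end{equation}
Then $\alpha$ meets $U'$, because otherwise its cost would be its full length. Apply Lemma \ref{lem:thin}(ii) to the two parts of $\alpha$ on either side of one of its points $w$. This gives
$$d(y',w)+d(w,z')\leq(1+\beta)\cost(\alpha)+2\beta\leq|f(y')-f(z')|+6\beta.$$
If $d(y',z')\geq3$, then $\alpha$ is a taut $\theta$-path that meets $U'$, which is impossible.

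So \eqref{eq:badpiece} can hold only for the final piece. In that case Lemma \ref{lem:thin}(ii) gives $|f(y')-f(z')|\leq d(y',z')\leq\cost(\alpha)+5\beta$. Summing over the pieces proves the claim.
\end{proof}

Define
$$g(z)=\inf\{f(y)+\cost(\gamma):y\in X,\ \gamma\text{ is an $h$-path from $y$ to $z$}\},$$
where one-point paths are allowed. By Claim \ref{claim:cost}, $f-5\beta\leq g\leq f$. Appending one step to a path shows that $g$ is $h$-short. It also shows that $g$ is constant along each $h$-path in $U'$. Now set
$$f'(z)=g(z)+\max\{0,\,h-\dist(z,A')\}.$$
Then $|f'-f|\leq5\beta$. Suppose that $d(z,z')\leq h$ and that the second term is non-zero at $z$ or at $z'$. Then both points belong to $U'$, so $g(z)=g(z')$. It follows that $f'$ is $h$-short.

Finally, suppose that $\Gamma$ is an $h$-path with $\diam\Gamma\geq1$ and $\diam f'(\Gamma)<h$. Then $\diam f(\Gamma)\leq11\beta\leq\theta$. By Lemma \ref{lem:slack}, $\Gamma$ contains a slack point $x$. It has a subpath in $B(x,\theta/2)$ of diameter at least $\theta/2-h\geq\beta$. By Lemma \ref{lem:thin}(i), it therefore contains a point $a\in A'$.

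By Lemma \ref{lem:thin}(ii), an $h$-path in $U'$ has diameter at most $\beta$, so $\Gamma$ is not contained in $U'$. Following $\Gamma$ from $a$ in a suitable direction, we thus reach a first point $b$ with $\dist(b,A')\geq h$. The subpath from $a$ to $b$ lies in $U'$. Hence $g(a)=g(b)$ and $f'(a)-f'(b)=h$, which is a contradiction.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Take $h$ from Lemma \ref{lem:step}. Set $\lambda=h/20$, and $r_j=\lambda^j$ for $j\in\ZZ$.

Fix $j_0\in\ZZ$ and let $f_{j_0}=0$. Given a $20r_j$-short function $f_j$, apply Lemma \ref{lem:step} with $r=r_j$ to obtain $f_{j+1}$. Since $hr_j=20r_{j+1}$, the process can be continued. The functions $f_j$ converge uniformly to a function $f$ with $|f-f_j|\leq2r_j$. For every $j\geq j_0$:
\begin{enumerate}[(a)]
\item if $d(x,y)\leq r_j$, then $|f(x)-f(y)|\leq5r_j$;
\item if $\Gamma$ is an $hr_j$-path with $\diam\Gamma\geq r_j$, then $\diam f(\Gamma)\geq hr_j-4r_{j+1}\geq hr_j/2$.
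\end{enumerate}
Subtract a constant so that $f$ vanishes at a fixed point of $X$, and take a pointwise ultralimit as $j_0\to-\infty$. The limit is finite by (a). Since paths are finite sets, it satisfies (a) and (b) for all $j\in\ZZ$. We again call it $f$.

By (a), $f$ is $(5/\lambda)$-Lipschitz. Given $r>0$, choose $j$ with $hr_{j+1}/2\leq r<hr_j/2$. By (b), an $r$-path whose image has diameter at most $r$ must itself have diameter less than $r_j\leq2r/(h\lambda)$. So $f$ is Lipschitz light, with a constant depending only on the data. The embedding into $L_1$ now follows from Theorem \ref{thm:CK}.
\end{proof}

\section{Two consequences}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:carnot}]
Let $\mathbb{G}$ be a Carnot group with its Carnot--Carath\'eodory metric, and let $\pi\colon\mathbb{G}\to\RR^D$ be the projection onto the horizontal layer. This is a Lipschitz homomorphism that commutes with dilations. Lipschitz curves in $\mathbb{G}$ are horizontal, so a Lipschitz curve with constant projection is constant.

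Let $f\colon K\to\mathbb{G}$ be Lipschitz. By Theorem \ref{thm:main}, there are segments $\sigma_k\subseteq K$ with $\diam\pi(f(\sigma_k))/|\sigma_k|\to0$. After a left translation and a dilation by $1/|\sigma_k|$, the restrictions $f|_{\sigma_k}$ become uniformly Lipschitz curves $[0,1]\to\mathbb{G}$ starting at the identity. A subsequence converges uniformly to a Lipschitz curve with constant projection, and hence to a constant. Along this subsequence, $\diam f(\sigma_k)/|\sigma_k|\to0$. The last statement follows from \eqref{eq:lightsegment}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
A doubling space has finite Nagata dimension. By \cite{Da21}, $\dim_NX\leq\dim_LX$, and $\dim_NX=0$ implies $\dim_LX=0$. Together with Theorem \ref{thm:one}, this shows that no other pairs occur.

The cube $[0,1]^k$ realizes the pair $(k,k)$ for each $k\geq0$. Now let $2\leq k<m\leq\infty$. Take $K_m$ from Remark \ref{rmk:finite} if $m$ is finite, and let $K_\infty=K$. Let $X$ be the union of $K_m$ and a $k$-dimensional cube, chosen inside $\RR^m$ when $m$ is finite. Then $X$ has Assouad dimension $k$ and contains a $k$-cube, so $\dim_NX=k$. Restrictions of Lipschitz light mappings are Lipschitz light, so $\dim_LX=m$.
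\end{proof}

\end{document}
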